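\documentclass[british]{amsart}

\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=3.2cm, right=3.2cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\lmod}[1]{{}_{#1}\Mod}
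\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\BBar}{Bar}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\title{Derived localisation at arbitrary maps of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra in a monoidal $\infty$--category and let $S$ be any class of maps of left $A$--modules. We prove that the Bousfield localisation of $A$ as a module, whenever it exists, is the initial $S$--local algebra under $A$. If the category is closed and has pullbacks, the existence of either object implies that of the other. The same universal property holds among $\E_n$--algebras, $1\leq n\leq\infty$, in any symmetric monoidal $\infty$--category. This extends the theorem of Braun, Chuang and Lazarev, which concerns dg algebras and maps between perfect modules.

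We then ask whether every homotopy epimorphism of $\E_n$--algebras in a stable category is a module localisation, as is known for $n=1$ and $n=\infty$. We show that this is false for every other $n$. It is true if both algebras are connective, and also if the source is an $\E_{n+1}$--algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverting an element $s$ of a commutative ring $A$ solves two universal problems at once. The ring $A[s^{-1}]$ is the initial $A$--algebra on which $s$ acts bijectively, and it is also the initial module under $A$ on which $s$ acts bijectively. Something similar happens for $\mathbb Z\to\mathbb Z_p$, which is universal both among $p$--complete rings and among $p$--complete abelian groups. In these examples the agreement has a simple cause: the localisation functor on modules is compatible with the tensor product.

Left modules over a noncommutative algebra have no tensor product, and the agreement is then harder to explain. Braun, Chuang and Lazarev proved it for a dg algebra $A$ and a set $S$ of homology classes: the initial $A$--algebra in which $S$ becomes invertible up to homotopy is the Bousfield localisation of $A$ as a dg module \cite[Theorem 4.26]{BCL}. They also state it for sets of maps between perfect modules \cite[Theorem 4.38]{BCL}. Their proof rests on a computation for free algebras and on the fact that these localisations are smashing, that is, given by a tensor product. They expected the relationship to persist in other monoidal settings, and mention equivariant ring spectra as one where it may hold.

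Our main result, Theorem~\ref{thm:main}, removes the restrictions on $S$ and on the setting together. \emph{For any algebra $A$ in any monoidal $\infty$--category and any class $S$ of maps of left $A$--modules, a localisation of the module $A$ at $S$ is the initial $S$--local $A$--algebra.} The converse holds when the category is closed and has pullbacks. Neither stability nor symmetry is assumed, and the localisation need not be smashing. For dg algebras the theorem therefore covers completions and localisations at homology theories, as well as Cohn localisations. Theorem~\ref{thm:En} gives the corresponding statement for $\E_n$--algebras, for all $n$.

The idea is to use the right adjoint of restriction of scalars where \cite{BCL} uses the left adjoint. Let $B$ be the module localisation, which is an algebra by an argument of Dwyer. An algebra map $B\to C$ is the same thing as a left action of $B$ on the right $C$--module $C$. If $C$ is local then $\Hom_A(B,C)\simeq C$, and this produces such an action and forces it to be unique. No computation with free algebras is needed.

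In \cite{BCL} an $A$--algebra $C$ is called $S$--inverting if $C\otimes_A-$ inverts the maps in $S$. For perfect modules this is the same as being $S$--local, but in general it is stronger. In Section~\ref{sec:inverting} we show that the theorem holds for this notion exactly when the localisation is smashing. In the stable case we determine when an initial $S$--inverting algebra exists, and we give an example where it exists and differs from the module localisation.

One can also understand a localisation of an algebra to be any homotopy epimorphism out of it. The strongest converse one could ask for, in a stable category, is that every homotopy epimorphism of $\E_n$--algebras is a module localisation. For $n=\infty$ this is immediate. For $n=1$ it is due to Chuang and Lazarev for dg algebras \cite{CL}, to Ramzi in stable symmetric monoidal categories \cite[Appendix B]{Ramzi}, and to Bambozzi in additive monoidal ones \cite{Bambozzi}. We show that \emph{it fails for every $1<n<\infty$}, over any field (Theorem~\ref{thm:counter}). It holds if the source is an $\E_{n+1}$--algebra (Theorem~\ref{thm:extra}), and if source and target are connective (Theorem~\ref{thm:connective}). Neither connectivity assumption can be omitted.

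The algebra structure on the module localisation goes back to Dwyer \cite[Proposition 2.5]{Dwyer}. Localisation of ring spectra at homotopy classes is treated by Lurie under the Ore condition \cite[\S7.2.3]{HA} and in the note \cite{Nikolaus} of Nikolaus. Cohn localisation of commutative algebras in tensor triangulated settings is studied by Liang \cite{Liang}. For smashing localisations of ordinary rings, Chen and Xi obtain a version of the existence half of the universal property on degree zero homology \cite{CX}. Localisations compatible with a tensor product on both sides are known to preserve algebra structures \cite[Proposition 2.2.1.9]{HA}, \cite{CGMV, White}. The case $n\geq2$ of our theorem is close to these results, but they do not apply when $n=1$. We have not found the non-smashing associative case, or the three theorems of Section~\ref{sec:epi}, in the literature.

Two matters are left open. For $n\geq 2$ we work in symmetric monoidal categories and do not treat $\E_n$--monoidal ones. We also do not classify the homotopy epimorphisms that fail to be module localisations.

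\subsection{Notation and conventions}
We use the language of \cite{HTT,HA}. All limits, colimits and tensor products are derived, and gradings are homological. Throughout, $\V$ is a monoidal $\infty$--category with unit $\one$. It is \emph{closed} if every functor $-\otimes X$ has a right adjoint $[X,-]$. It is \emph{presentably monoidal} if it is presentable and $\otimes$ preserves colimits in each variable. For a commutative ring $\kk$ and $\V=D(\kk)$ one recovers the homotopy theory of dg algebras.

An \emph{$A$--algebra} is an algebra with a map from $A$, not assumed central. We write $\Map_{A/}$ for mapping spaces under $A$ and $\Map_A$ for those of left $A$--modules. A map $A\to B$ in an $\infty$--category is a \emph{homotopy epimorphism} if every space $\Map_{A/}(B,C)$ is empty or contractible. An algebra map $A\to B$ is a \emph{homological epimorphism} if the multiplication $B\otimes_AB\to B$ is an equivalence.

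\section{Prerequisites on algebras and modules}

We write $\lmod A$, $\Mod_C$ and $\lmod A_C$ for left modules, right modules and bimodules \cite[\S\S4.2--4.4]{HA}. If $M$ is a left $A$--module and $X\in\V$, then $M\otimes X$ is a left $A$--module. Every module is the realisation of its bar resolution by free modules $A\otimes X$, and this resolution splits in $\V$. If $\V$ is closed and $N$ is a left $A$--module, then so is $[X,N]$, compatibly with restriction of scalars, and
\[
\Map_A(M\otimes X,N)\simeq\Map_A(M,[X,N]).
\]
If $\V$ is presentably monoidal, the categories of algebras and of modules are presentable, and limits and colimits of modules are computed in $\V$.

\subsection{Endomorphism algebras}

\begin{proposition}[{\cite[\S4.7.1]{HA}}]\label{prop:end}
Let $\M$ be left tensored over $\V$ and let $m\in\M$. Suppose that $X\mapsto\Map_\M(X\otimes m,m)$ is represented by an object $\End(m)$. Then $\End(m)$ is an algebra acting on $m$. For every algebra $D$, the space of left $D$--module structures on $m$ is naturally equivalent to the space of algebra maps $D\to\End(m)$.
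\end{proposition}

The same holds with left and right exchanged. For an algebra $C$, the object $C$ of $\Mod_C$ has endomorphism algebra $C$.

Suppose $m$ is given a left $A$--module structure, so that $\End(m)$ is an $A$--algebra. For an algebra map $A\to B$ the proposition gives
\begin{equation}\label{eq:fibre}
\Map_{A/}(B,\End(m))\simeq\text{the fibre of }\lmod B(\M)\to\lmod A(\M)\text{ over }m.
\end{equation}
The action $\End(m)\otimes m\to m$ is $A$--linear, so for $P\in\lmod A$ it induces a natural map
\begin{equation}\label{eq:endmodule}
\Map_A(P,\End(m))\to\Map_{\lmod A(\M)}(P\otimes m,m).
\end{equation}
This is an equivalence for free $P$ by definition, and hence for all $P$ by the bar resolution.

\subsection{\texorpdfstring{$\E_n$}{En}--algebras}\label{sec:prelimEn}
If $\V$ is symmetric monoidal then so is $\Alg_{\E_n}(\V)$, with tensor products computed in $\V$, and its unit is an initial object. We use the additivity theorem
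\[
\Alg_{\E_{m+n}}(\V)\simeq\Alg_{\E_m}(\Alg_{\E_n}(\V))
\]
of \cite[Theorem 5.1.2.2]{HA}, which also holds for $m=\infty$ \cite[\S3.2.4]{HA}. Modules over an $\E_n$--algebra will mean left modules over its underlying associative algebra. For $n\geq2$ the direction in $\mathbb R^n$ used to define that algebra is immaterial, as $S^{n-1}$ is connected.

Let $A$ be an $\E_m$--algebra in $\Alg_{\E_n}(\V)$. Each point of $\E_m(r)$ gives an operation $\phi\co A^{\otimes r}\to A$. The restriction of $\phi$ to any one factor is homotopic to the identity, because $\E_m(1)$ is contractible.

\section{Derived localisation of algebras and modules}

Let $A$ be an algebra in $\V$ and let $S$ be a class of maps of left $A$--modules.

\begin{definition}\label{def:local}
Let $s\co M\to M'$ be a map of left $A$--modules. A left $A$--module $N$ is \emph{$s$--local} if
\[
\Map_A(M'\otimes X,N)\to\Map_A(M\otimes X,N)
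\]
is an equivalence for all $X\in\V$. It is \emph{$S$--local} if it is $s$--local for all $s\in S$. An $A$--algebra is $S$--local if it is so as a left $A$--module.
\end{definition}

For dg algebras this says that $\RHom_A(s,N)$ is a quasi-isomorphism, which is the definition in \cite[\S4.3]{BCL}. For spaces or connective spectra it is enough to take $X=\one$. If $\V$ is closed and $N$ is $S$--local, then so is every $[X,N]$.

\begin{definition}\label{def:localisation}
A \emph{module localisation} of $M$ at $S$ is a map $\eta\co M\to N$ such that $N$ is $S$--local and every $S$--local module is $\eta$--local. An \emph{algebra localisation} of $A$ at $S$ is an initial object of the $\infty$--category of $S$--local $A$--algebras.
\end{definition}

Each is unique up to a contractible space of choices if it exists.

\begin{remark}\label{rem:yoneda}
After enlarging the universe, the Yoneda embedding is a fully faithful monoidal functor from $\V$ to its presheaves with Day convolution, which are presentably monoidal \cite[\S4.8.1]{HA}. It is symmetric monoidal if $\V$ is. It induces fully faithful functors on algebras and on modules. It preserves $s$--locality, since every presheaf is a colimit of representables. We may therefore assume that $\V$ is presentably monoidal whenever we prove a statement about mapping spaces between given algebras.
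\end{remark}

\subsection{From modules to algebras}
The first lemma is Dwyer's argument \cite[Proposition 2.5]{Dwyer} in our setting.

\begin{lemma}\label{lem:dwyer}
Let $\eta\co A\to N$ be a map of left $A$--modules such that $N$ is $\eta$--local. Then $\eta$ is the underlying module map of an algebra map $f\co A\to B$.
\end{lemma}

\begin{proof}
Locality says that $\Map_A(N\otimes X,N)\simeq\Map_\V(X,N)$. So $N$ has an endomorphism algebra $B$ for the right action of $\V$ on $\lmod A$, and $N$ becomes an $(A,B)$--bimodule. Let $e\co\one\to N$ correspond to $\eta$. The equivalence $B\to N$ given by locality is the composite of $e\otimes B$ with the action $N\otimes B\to N$. Thus $N$ is the free right $B$--module on $e$.

By Proposition~\ref{prop:end}, the left action of $A$ on this right module is the restriction of the regular action along an algebra map $f\co A\to B$. Under $B\simeq N$, both $f$ and $\eta$ are left module maps taking the unit of $A$ to $e$, so they are homotopic.
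\end{proof}

\begin{lemma}\label{lem:bimodules}
Let $\V$ be presentably monoidal, let $f\co A\to B$ be an algebra map and let $C$ be any algebra. The restriction functor $F\co\lmod B_C\to\lmod A_C$ induces an equivalence between the full subcategories of bimodules that are $f$--local as left $A$--modules.
\end{lemma}

\begin{proof}
The functor $F$ is conservative and preserves colimits, so it has a right adjoint $G$. Let $N\in\lmod A_C$ and $X\in\V$. Then
\begin{align*}
\Map_\V(X,FGN)&\simeq\Map_{\lmod B_C}(B\otimes X\otimes C,GN)\\
&\simeq\Map_{\lmod A_C}(B\otimes X\otimes C,N)\simeq\Map_A(B\otimes X,N).
\end{align*}
The second equivalence is given by applying $F$ and composing with the counit $FGN\to N$. Hence the counit induces on $\Map_\V(X,-)$ the map
\[
(f\otimes X)^*\co\Map_A(B\otimes X,N)\to\Map_A(A\otimes X,N)\simeq\Map_\V(X,N).
\]
So the counit is an equivalence when $N$ is $f$--local, and then $FGN$ is $f$--local too.

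Now suppose that $FM$ is $f$--local. The image under $F$ of the unit $M\to GFM$ is a section of the counit at $FM$, so it is an equivalence. Since $F$ is conservative, the unit is an equivalence.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f\co A\to B$ be an algebra map in any monoidal $\infty$--category. If $C$ is an $f$--local $A$--algebra, then $\Map_{A/}(B,C)$ is contractible.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:yoneda} we may assume that $\V$ is presentably monoidal. Take $\M=\Mod_C$ and $m=C$ in \eqref{eq:fibre}. This identifies $\Map_{A/}(B,C)$ with the fibre of $\lmod B_C\to\lmod A_C$ over $C$, which is contractible by Lemma~\ref{lem:bimodules}.
\end{proof}

\subsection{From algebras to modules}

\begin{proposition}\label{prop:converse}
Suppose that $\V$ is closed and has pullbacks. If $f\co A\to B$ is an algebra localisation at $S$, then every $S$--local module is $f$--local.
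\end{proposition}

\begin{proof}
Let $\alpha\co M\to N$ be a map of $S$--local modules. Regard it as a left $A$--module in $\M=\Fun([1],\V)$. It has the endomorphism algebra
\[
\End(\alpha)=[M,M]\times_{[M,N]}[N,N].
\]
By \eqref{eq:endmodule}, for each left $A$--module $P$ we have
\[
\Map_A(P,\End(\alpha))\simeq\Map_A(P\otimes M,M)\times_{\Map_A(P\otimes M,N)}\Map_A(P\otimes N,N).
\]
As a functor of $P$, each term on the right inverts $s\otimes X$ for $s\in S$ and $X\in\V$. So $\End(\alpha)$ is an $S$--local $A$--algebra. In the same way, $\End(N)$ is $S$--local.

By \eqref{eq:fibre} and the universal property of $B$, every $S$--local module has a contractible space of lifts to $\lmod B$, and so does every map between such modules. A functor that is an equivalence on spaces of objects and on spaces of arrows is an equivalence. Hence restriction is an equivalence from the $B$--modules that are $S$--local over $A$ to the $S$--local $A$--modules.

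Let $N$ be $S$--local and lift it to a $B$--module. Both $B$ and $[X,N]$ are $B$--modules that are $S$--local over $A$. So the first map in
\[
\Map_B(B,[X,N])\to\Map_A(B,[X,N])\xrightarrow{f^*}\Map_A(A,[X,N])
\]
is an equivalence. The composite is an equivalence, both ends being $\Map_\V(X,N)$. Hence $f^*$ is an equivalence for every $X$.
\end{proof}

\subsection{Comparison of localisations}

\begin{theorem}\label{thm:main}
Let $A$ be an algebra in a monoidal $\infty$--category $\V$ and let $S$ be any class of maps of left $A$--modules.
\begin{enumerate}
\item A module localisation of $A$ at $S$ underlies an algebra map, and every such algebra map is an algebra localisation at $S$.
\item If $\V$ is closed and has pullbacks, an algebra localisation of $A$ at $S$ is a module localisation.
\item If $\V$ is presentably monoidal and $S$ is a set, then both exist.
\end{enumerate}
\end{theorem}

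\begin{proof}
In (1), the algebra map $f\co A\to B$ exists by Lemma~\ref{lem:dwyer}. Every $S$--local $A$--algebra is $f$--local, so $B$ is initial among them by Proposition~\ref{prop:key}. Part (2) is Proposition~\ref{prop:converse}.

For (3), choose a set of objects $X_i$ generating $\V$ under colimits. The $S$--local modules are the local objects, in the sense of \cite[\S5.5.4]{HTT}, for the set of maps $s\otimes X_i$. So they form a reflective subcategory. Let $\eta\co M\to M'$ be a reflection. If $N$ is $S$--local then so is $[X,N]$, and hence $N$ is $\eta$--local. Thus every module has a module localisation. Now apply (1).
\end{proof}

From now on $L_SA$ denotes this common localisation. For a general $S$, not every $L_SA$--module is $S$--local. The next corollary is the form that \cite[Corollary 4.29]{BCL} and the cohomological half of \cite[Theorem 6.2]{BCL} take in this case.

\begin{corollary}\label{cor:modules}
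Let $\V$ be presentably monoidal, let $S$ be a set and put $B=L_SA$.
\begin{enumerate}
\item Restriction is an equivalence from the left $B$--modules that are $S$--local over $A$ to the $S$--local $A$--modules.
\item If $M$ is a $B$--bimodule that is $S$--local as a left $A$--module, then
\[
\Map_{\lmod B_B}(B,M)\simeq\Map_{\lmod A_A}(A,M).
\]
For dg algebras this gives $\mathrm{HH}^*(B,M)\cong\mathrm{HH}^*(A,M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bimodules} with $C=\one$ for (1), and with $C=B$ for (2). In the second case, note that the $(A,B)$--bimodule $B$ is induced from the $A$--bimodule $A$.
\end{proof}

The objects $X$ in Definition~\ref{def:local} cannot be dropped, even for dg algebras.

\begin{example}
Let $\kk$ be a field and let $A=\kk\langle x,y\rangle$ with $|x|=1$ and $|y|=-1$. Consider the reflective subcategory of dg modules $N$ with $H_i(N)=0$ for $i>0$. Let $I$ be the left ideal spanned by the words having a terminal segment of positive degree. It is free on those words in which the whole word is the only such segment, and these all have degree $1$. So $\Map_A(I,N)$ is contractible for $N$ in the subcategory. Also $A/I$ is concentrated in degrees $\leq0$. Hence $A\to A/I$ is the reflection of $A$. This map kills $x$ but not $xy$, so it does not underlie an algebra map.
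\end{example}

\section{Localisation of \texorpdfstring{$\E_n$}{En}--algebras}

We begin with a lifting lemma. The use of endomorphism operads in its proof follows the method of \cite{CGMV}.

Let $\C$ be a symmetric monoidal $\infty$--category and let $A$ be an $\E_m$--algebra in $\C$, with $1\leq m\leq\infty$. Let $f\co A\to B$ be a morphism of $\C$. Call a morphism $g\co A\to C$ of $\C$ \emph{$f$--rigid} if, for every $r\geq0$ and every $\phi\in\E_m(r)$, the space of extensions of $g\phi\co A^{\otimes r}\to C$ along $f^{\otimes r}$ is contractible.

\begin{lemma}\label{lem:lifting}\mbox{}
\begin{enumerate}
\item If $f$ is $f$--rigid, then it underlies a map of $\E_m$--algebras.
\item Suppose $f$ and $g$ are maps of $\E_m$--algebras and $g$ is $f$--rigid. Then the space of $\E_m$--algebra maps $B\to C$ under $A$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $\Fun([1],\C)$ the pointwise tensor product. Pull back the source functor $\Fun([1],\C)^\otimes\to\C^\otimes$ along the map of operads $A\co\E_m^\otimes\to\C^\otimes$, and let $\mathcal Q$ be the full suboperad on the colour $f$. We have
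\[
\Map(f^{\otimes r},f)\simeq\Map_\C(A^{\otimes r},A)\times_{\Map_\C(A^{\otimes r},B)}\Map_\C(B^{\otimes r},B).
\]
So the fibre of $\mathcal Q(r)\to\E_m(r)$ over $\phi$ is the space of extensions of $f\phi$ along $f^{\otimes r}$, which is contractible. Thus $\mathcal Q\to\E_m$ is an equivalence. Its inverse makes $f$ an $\E_m$--algebra in $\Fun([1],\C)$ whose source is $A$.

(2) Maps of algebras are natural transformations, over finite pointed sets, between functors $\E_m^\otimes\to\C^\otimes$. A space of natural transformations is a limit over the twisted arrow category of the source \cite[\S5]{GHN}. An arrow of $\E_m^\otimes$ determines a list of operations $\phi_j\in\E_m(r_j)$. In the limit computing the space of algebra maps $B\to C$, it contributes $\prod_j\Map_\C(B^{\otimes r_j},C)$.

The same description holds for maps $A\to C$, and the component of $g$ at this arrow is $(g\phi_j)_j$. So the fibre over $g$ of restriction along $f$ is a limit of products of spaces of extensions of the maps $g\phi_j$. All of these are contractible.
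\end{proof}

\begin{theorem}\label{thm:En}
Let $A$ be an $\E_n$--algebra in a symmetric monoidal $\infty$--category $\V$, with $1\leq n\leq\infty$. Let $S$ be any class of maps of left $A$--modules. A module localisation of $A$ at $S$ underlies a map of $\E_n$--algebras. Every such map is initial among $S$--local $\E_n$--algebras under $A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the localisation is a map $f\co A\to B$ in $\C=\Alg_{\E_1}(\V)$, and we may assume $n\geq2$. Regard $A$ as an $\E_{n-1}$--algebra in $\C$. By Lemma~\ref{lem:lifting} it suffices to show that $g\co A\to C$ is $f$--rigid whenever $C$ is an $f$--local $A$--algebra. For this we may assume that $\V$ is presentably symmetric monoidal.

Fix $\phi\in\E_{n-1}(r)$ and regard $C$ as an $A^{\otimes r}$--algebra through $g\phi$. By \S\ref{sec:prelimEn}, its restriction to each factor $A$ is $f$--local. By Proposition~\ref{prop:key} it is enough to prove that $C$ is $f^{\otimes r}$--local.

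As a map of left $A^{\otimes r}$--modules, $f^{\otimes r}$ is the composite of the maps $B^{\otimes(i-1)}\otimes f\otimes A^{\otimes(r-i)}$. After permuting factors, each has the form $f\otimes P$ for a left $A^{\otimes(r-1)}$--module $P$. The modules $P$ for which $C$ is $(f\otimes P)$--local are closed under colimits. They include the free modules $A^{\otimes(r-1)}\otimes X$, since for these $f\otimes P$ is obtained from $f\otimes X$ by extending scalars along the inclusion of the $i$-th factor. So they include all $P$.
\end{proof}

\begin{remark}
Take $\V$ to be genuine $G$--spectra and let $S$ consist of right multiplications by $RO(G)$--graded homotopy classes. Theorem~\ref{thm:main} then gives the statement for equivariant $A_\infty$ ring spectra raised in \cite[Remark 5.4]{BCL}. Theorem~\ref{thm:En} does not conflict with the examples of Hill and Hopkins \cite{HH}. Those concern norm maps, which are not part of an $\E_\infty$--structure in this symmetric monoidal $\infty$--category.
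\end{remark}

\section{Inverting algebras and smashing localisations}\label{sec:inverting}

In this section $\V$ is presentably monoidal and $S$ is a set.

\begin{definition}[cf.~{\cite[\S4.3]{BCL}}]
An $A$--algebra $C$ is \emph{$S$--inverting} if $C\otimes_As$ is an equivalence for every $s\in S$.
\end{definition}

By adjunction, $C$ is $S$--inverting if and only if every left $C$--module is $S$--local. In particular, $S$--inverting algebras are $S$--local. Any algebra under an $S$--inverting algebra is $S$--inverting.

A left module $M$ is \emph{dualisable} if there is a right module $M^\vee$ with $\Map_A(M\otimes X,N)\simeq\Map_\V(X,M^\vee\otimes_AN)$, by an equivalence induced by an evaluation map $M\otimes M^\vee\to A$ of bimodules. For dg algebras these are the perfect modules.

\begin{theorem}\label{thm:smashing}
The following are equivalent.
\begin{enumerate}
\item $L_SA$ is the initial $S$--inverting $A$--algebra.
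\item $L_SA$ is $S$--inverting.
\item The $S$--local modules are closed under colimits and under the functors $-\otimes X$.
\item The localisation is smashing: $M\to L_SA\otimes_AM$ is a module localisation for every $M$.
\end{enumerate}
They hold if $S$ consists of maps between dualisable modules.
\end{theorem}

\begin{proof}
Put $B=L_SA$. The $S$--inverting algebras form a full subcategory of the $S$--local ones, so (1) and (2) are equivalent by Theorem~\ref{thm:main}.

Assume (2). By Corollary~\ref{cor:modules}, restriction $\lmod B\to\lmod A$ is fully faithful with image the $S$--local modules. It preserves colimits and the functors $-\otimes X$, and its left adjoint is $B\otimes_A-$. This gives (3) and (4).

If (3) holds, the free modules $B\otimes X$ are $S$--local. So all left $B$--modules are, which is (2). If (4) holds, $B\otimes_As$ is the localisation of $s$ and so is an equivalence, which is again (2).

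Finally, let $s$ be a map of dualisable modules. Then $N$ is $s$--local if and only if $s^\vee\otimes_AN$ is an equivalence, and this condition is preserved by colimits and by $-\otimes X$.
\end{proof}

For $\V=D(\kk)$ this contains Theorems 4.26 and 4.38 of \cite{BCL}. The next lemma is known for $n=1$ \cite{CL,Ramzi,Bambozzi}. We include a proof since it is now short.

\begin{lemma}\label{lem:epi}\mbox{}
\begin{enumerate}
\item A homological epimorphism $f$ is the module localisation at $\{f\}$, and this localisation is smashing. If $f$ is a map of $\E_n$--algebras, with $\V$ symmetric monoidal when $n\geq2$, then it is a homotopy epimorphism of $\E_n$--algebras.
\item If $\V$ is stable, a homotopy epimorphism of associative algebras is a homological epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\co A\to B$. The map $B\otimes_Af$ is a section of the multiplication, so $B$ is $f$--inverting. Hence $f$ is the module localisation at $\{f\}$, and it is smashing. Every algebra under $B$ is $f$--local, so the last claim follows from Theorems~\ref{thm:main} and \ref{thm:En}.

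(2) By \eqref{eq:fibre}, the fibres of $\lmod B\to\lmod A$ are empty or contractible. So $\Aut_B(P)\simeq\Aut_A(P)$ for every $B$--module $P$. The assignment $\alpha\mapsto\left(\begin{smallmatrix}1&0\\ \alpha&1\end{smallmatrix}\right)$ makes $\Map(M,N)$ a retract of $\Aut(M\oplus N)$, compatibly with restriction. Hence restriction is fully faithful, and its counit $B\otimes_AB\to B$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:exists}
Let $\V$ be stable. An initial $S$--inverting $A$--algebra exists if and only if $S$--inverting algebras are closed under products. It is then the initial homological epimorphism out of $A$ that is $S$--inverting.
\end{proposition}

\begin{proof}
If $B$ is initial, it maps to any product of $S$--inverting algebras, so that product is $S$--inverting. Moreover, $\Map_{A/}(B,C)$ is contractible if $C$ is $S$--inverting and empty otherwise. So $A\to B$ is a homological epimorphism by Lemma~\ref{lem:epi}.

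Conversely, $S$--inverting algebras are always closed under filtered colimits. They are closed under pullbacks too, since $-\otimes_AM$ is exact. If they are closed under products, they are closed under all limits. A full subcategory of a presentable $\infty$--category that is closed under limits and filtered colimits is reflective \cite{RS}. The reflection of $A$ is the required algebra.
\end{proof}

\begin{example}
Let $A=\mathbb Z$ and $S=\{0\to\mathbb Q\}$. Each $\mathbb Z/m$ with $m\geq1$ is $S$--inverting, but their product is not. So there is no initial $S$--inverting algebra. The initial $S$--local algebra is the profinite completion $\widehat{\mathbb Z}$.
\end{example}

\begin{example}
Let $A$ be the ring of locally constant functions from the Cantor set $K$ to a field $\kk$. Let $S=\{0\to\kk_p\}_{p\in K}$, where $\kk_p$ is the residue field at $p$. That these fields do not generate $D(A)$ is an instance of a result of Stevenson \cite{Stevenson}.

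We have $\kk_p=\colim_U Ae_U$, where $e_U$ runs over the characteristic functions of clopen neighbourhoods of $p$. If $C$ is $S$--inverting, then $1\otimes1$ vanishes in $H_0(C\otimes_A\kk_p)$. So $e_U=0$ in $H_0(C)$ for some $U\ni p$. Finitely many such $U$ cover $K$, and hence $C\simeq0$. The initial $S$--inverting algebra therefore exists and is zero.

On the other hand, $K$ has no isolated points, so $A$ has no simple submodules. Neither has its injective hull $I$. Thus $\RHom_A(\kk_p,I)=\Hom_A(\kk_p,I)=0$, and $I$ is $S$--local. The inclusion $A\to I$ factors through $L_SA$, so $L_SA\not\simeq0$.
\end{example}

\section{Homotopy epimorphisms of \texorpdfstring{$\E_n$}{En}--algebras}\label{sec:epi}

Except in the final example, $\V$ is now stable and presentably symmetric monoidal. By Lemma~\ref{lem:epi}, every homotopy epimorphism of $\E_1$--algebras is a smashing module localisation. The same holds for $\E_\infty$--algebras, because their pushouts are relative tensor products. We consider the remaining values of $n$.

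\subsection{Sources with an additional multiplication}
Fix $1\leq n<\infty$ and put $\C=\Alg_{\E_n}(\V)$. Every map $h\co X\to C$ in $\C$ has a \emph{centraliser} \cite[Corollary 5.3.1.15]{HA}. This is an object $Z(h)\in\C$ with
\[
\Map_\C(Y,Z(h))\simeq\Map_{X/}(X\otimes Y,C),
\]
naturally in $Y\in\C$.

\begin{lemma}\label{lem:tensorepi}
Let $f\co A\to B$ be a homotopy epimorphism in $\C$ and let $X\in\C$. Then $X\otimes f$ is the pushout of $f$ along $A\to X\otimes A$. In particular it is a homotopy epimorphism.
\end{lemma}

\begin{proof}
The map $\Map(X\otimes B,C)\to\Map(X\otimes A,C)$ lies over $\Map(X,C)$. On the fibres over $h$ it is $\Map(B,Z(h))\to\Map(A,Z(h))$. So it is a monomorphism of spaces.

Now fix $g\co B\to C$. Since $\Map(B,C)\to\Map(A,C)$ is also a monomorphism, so is
\begin{equation}\label{eq:centraliser}
\Map_{B/}(X\otimes B,C)\to\Map_{A/}(X\otimes A,C).
\end{equation}
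This holds for all $X$, so $Z(g)\to Z(gf)$ is a monomorphism in $\C$. The forgetful functor preserves limits, so this map is a monomorphism in $\V$. As $\V$ is stable, it is an equivalence. Therefore \eqref{eq:centraliser} is an equivalence for every $g$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:extra}
Let $A$ be an $\E_{n+1}$--algebra and let $f\co A\to B$ be a homotopy epimorphism of $\E_n$--algebras. Then $f$ underlies a map of $\E_{n+1}$--algebras and is a homological epimorphism.
\end{theorem}

\begin{proof}
Regard $A$ as an $\E_1$--algebra in $\C$. For $\phi\in\E_1(r)$, the map $f\phi\co A^{\otimes r}\to B$ restricts to $f$ on each factor. By Lemma~\ref{lem:tensorepi}, $f^{\otimes r}$ is a composite of $r$ pushouts of $f$, one along each factor. At each step the space of extensions is $\Map_{A/}(B,B)$, which is contractible. So $f$ is $f$--rigid, and by Lemma~\ref{lem:lifting} it underlies a map of $\E_{n+1}$--algebras.

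We can now form $B\otimes_AB$ in $\C$. Its underlying object is the relative tensor product in $\V$, since the forgetful functor preserves tensor products and geometric realisations. The map $B\otimes_Af\co B\to B\otimes_AB$ is the realisation of the maps $B\otimes A^{\otimes j}\otimes f$. These are homotopy epimorphisms in $\C$ by Lemma~\ref{lem:tensorepi}, so their colimit is one too. It also has a retraction, namely the multiplication. A homotopy epimorphism with a retraction is an equivalence.
\end{proof}

Together with Lemma~\ref{lem:epi} this gives the following criterion.

\begin{corollary}
Let $f$ be a map of $\E_n$--algebras and let $1\leq m<n$. Then $f$ is a homological epimorphism if and only if it is a homotopy epimorphism of $\E_m$--algebras.\qed
\end{corollary}

\subsection{Connective algebras}
Let $R$ be a commutative ring. For an augmented $\E_m$--algebra $D$ over $R$, the bar construction $\BBar D=R\otimes_DR$ is an augmented $\E_{m-1}$--algebra. We use the theorem of Basterra and Mandell \cite{BM}, see also \cite{Francis}, that for augmented $\E_n$--algebras there is a natural equivalence
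\begin{equation}\label{eq:bar}
\BBar^nD\simeq R\oplus\Sigma^nQ(D).
\end{equation}
Here $Q$ is the functor of derived indecomposables, which is left adjoint to the trivial square-zero extension functor from $R$--modules.

\begin{lemma}\label{lem:nakayama}
Let $g\co D\to D'$ be a map of connective augmented $R$--algebras with $\pi_0D=\pi_0D'=R$. If $\BBar g$ is an equivalence, then so is $g$.
\end{lemma}

\begin{proof}
On bounded below modules over $D$ or $D'$, tensoring with $R$ preserves the lowest non-zero homotopy group, so it is conservative. The map $D'\otimes_DR\to R$ becomes $\BBar g$ after applying $R\otimes_{D'}-$, so it is an equivalence. Hence $g\otimes_DR$ is an equivalence, and so is $g$.
\end{proof}

\begin{theorem}\label{thm:connective}
Let $\kk$ be a connective $\E_\infty$--ring. Every homotopy epimorphism $f\co A\to B$ between connective $\E_n$--algebras over $\kk$ is a homological epimorphism.
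\end{theorem}

\begin{proof}
We may assume $2\leq n<\infty$. Put $R=\pi_0B$ and $T=B\otimes_AB$, and write $B^e=B\otimes B^{\mathrm{op}}$. Unadorned tensor products are over $\kk$.

We first show that the left and right actions of $R$ on $\pi_*T$ agree. Testing $f$ against discrete commutative algebras shows that $\pi_0f$ is an epimorphism of commutative rings. So the two maps $i_1,i_2\co R\to R\otimes_{\pi_0A}R=\pi_0T$ are equal. Since $n\geq2$, we can form $T$ as a $B$--bimodule in associative algebras. The action maps $B\otimes T\to T$ and $T\otimes B\to T$ are then algebra maps. Let $b\in R$ and $t\in\pi_*T$. The identities $b\otimes t=(b\otimes1)(1\otimes t)$ and $t\otimes b=(1\otimes b)(t\otimes1)$ show that the two actions take $t$ to $i_1(b)t$ and $i_2(b)t$. These are equal.

Next consider $g=R\otimes f\co R\otimes A\to R\otimes B$, a map of $\E_n$--algebras over $R$ augmented through $B\to R$. Left adjoints preserve homotopy epimorphisms, so $g$ is one, and then so is $Q(g)$. A homotopy epimorphism in a stable category is an equivalence. By \eqref{eq:bar}, $\BBar^ng$ is an equivalence. For $j\geq1$ the source and target of $\BBar^jg$ are connective with $\pi_0=R$. Applying Lemma~\ref{lem:nakayama} repeatedly, we find that $\BBar g$ is an equivalence.

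Both $\BBar(R\otimes A)$ and $R\otimes_{A^e}A$ are the realisation of the simplicial object $R\otimes A^{\otimes\bullet}$, and $R\otimes_{A^e}A\simeq R\otimes_{B^e}T$. Under these identifications $\BBar g$ is $R\otimes_{B^e}\mu$, where $\mu\co T\to B$ is the multiplication. So the fibre $\Omega$ of $\mu$ satisfies $R\otimes_{B^e}\Omega\simeq0$.

As $\mu$ has a section, $\Omega$ is connective and $\pi_*\Omega$ is a sub-bimodule of $\pi_*T$. Suppose that $\pi_j\Omega$ is its lowest non-zero homotopy group. The two actions of $R$ on it agree, so
\[
0=\pi_j(R\otimes_{B^e}\Omega)\cong R\otimes_{\pi_0B^e}\pi_j\Omega\cong\pi_j\Omega,
\]
a contradiction. Hence $\Omega\simeq0$.
\end{proof}

\subsection{A homotopy epimorphism that is not a module localisation}
We construct an algebra in which every generator is the bracket of two further generators. The same device, with commutators or products in place of brackets, gives acyclic groups \cite{BC} and idempotent ideals \cite{HS}.

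We need two facts about the configuration space $\Conf_r(\mathbb R^n)\simeq\E_n(r)$, for $n\geq2$ and $r\geq1$. It is equivariantly homotopy equivalent to a free $\Sigma_r$--complex of dimension $(r-1)(n-1)$ \cite{BZ}. Its homology in this top degree is, up to a sign twist, the multilinear part of the free Lie algebra on $r$ generators \cite{Cohen}. Here the bracket corresponds to the fundamental class of $\Conf_2(\mathbb R^n)\simeq S^{n-1}$. For an $\E_n$--algebra $C$ that class gives a natural map $[-,-]\co\Sigma^{n-1}C\otimes C\to C$.

\begin{theorem}\label{thm:counter}
Let $\kk$ be a field and let $2\leq n<\infty$. There is a homotopy epimorphism $\epsilon\co A\to\kk$ of $\E_n$--algebras over $\kk$ that is not a module localisation at any class $S$. In particular it is not a homological epimorphism. There is also such a homotopy epimorphism with connective source.
\end{theorem}

\begin{proof}
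Let $W_m$ have a basis of elements $x_w$ of degree $1-n$, indexed by the words $w\in\{0,1\}^m$. Let
\[
F_m=\bigoplus_{r\geq0}\bigl(C_*(\Conf_r(\mathbb R^n))\otimes W_m^{\otimes r}\bigr)_{h\Sigma_r}
\]
be the free $\E_n$--algebra on $W_m$. The bracket of two elements of degree $1-n$ again has degree $1-n$. So there is a map $F_m\to F_{m+1}$ with
\[
x_w\mapsto[x_{w0},x_{w1}].
\]
It is compatible with the augmentations that kill the generators. Put $A=\colim_mF_m$. Let $\epsilon\co A\to\kk$ be the augmentation and $\bar A$ its fibre.

\emph{The map $\epsilon$ is a homotopy epimorphism.} Let $C$ be any $\E_n$--algebra. As $\kk$ is initial, we must show that the component of $\Map(A,C)$ containing $A\to\kk\to C$ is contractible. Put $Y=\Map_\kk(\Sigma^{1-n}\kk,C)$, based at zero. Then
\[
\Map(A,C)\simeq\lim_mY^{2^m},
\]
and each transition map is a product of copies of the map $Y\times Y\to Y$ induced by the bracket. The bracket is bilinear, so this map is null on each axis. It is therefore zero on $\pi_i$ for all $i\geq1$. Both $\lim$ and $\lim^1$ of these towers of homotopy groups vanish. By the Milnor sequence, $\pi_i\Map(A,C)=0$ at the given base point for all $i\geq1$.

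\emph{The homology of $\bar A$.} For $r\geq1$, the $r$-th summand of $F_m$ has homology in degrees at most
\[
(r-1)(n-1)+r(1-n)=1-n.
\]
So $H_i(\bar A)=0$ for $i>1-n$. The image in $F_m$ of the generator of $F_0$ is an iterated bracket involving each of the $2^m$ generators exactly once. It lies in the multilinear summand, which is a shift of $C_*(\Conf_{2^m}(\mathbb R^n))$. There it is a Lie monomial in distinct variables, so it is non-zero in homology. This holds for every $m$, and hence $H_{1-n}(\bar A)\neq0$.

\emph{The map $\epsilon$ is not a module localisation.} Write $\kk\otimes_A\kk\simeq\kk\oplus J$. The bar filtration on $J$ has layers $(\Sigma\bar A)^{\otimes j}$ for $j\geq1$. The $j$-th layer has homology in degrees at most $j(2-n)\leq2-n$. So the cofibre of $\Sigma\bar A\to J$ has no homology in degree $3-n$, and $H_{1-n}(\bar A)$ injects into $H_{2-n}(J)$. Thus $J\not\simeq0$. It follows that
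\[
\epsilon^*\co\RHom_A(\kk,\kk)\simeq\kk\oplus\RHom_\kk(J,\kk)\to\kk
\]
is not an equivalence, so $\kk$ is not $\epsilon$--local. But the target of a module localisation $\eta$ is always $\eta$--local.

\emph{A connective source.} Let $R=\kk[u,u^{-1}]$ with $|u|=2$. Put $A'=R\otimes A$ and $A''=\tau_{\geq0}A'$. The class $u$ is central in $H(A'')$, so $H(L_uA'')\cong H(A'')[u^{-1}]\cong H(A')$ by \cite[Theorem 5.3]{BCL}. Thus $A''\to A'$ is the localisation at $u$, which is a homological epimorphism. By Lemmas~\ref{lem:epi} and \ref{lem:tensorepi}, the composite
\[
A''\to A'\xrightarrow{R\otimes\epsilon}R
\]
is a homotopy epimorphism of $\E_n$--algebras. It is not a module localisation, because
\[
\RHom_{A''}(R,R)\simeq\RHom_{A'}(R,R)\simeq R\oplus\RHom_\kk(J,R)
\]
and the second summand is non-zero.
\end{proof}

Finally, we return to $n=1$. Bambozzi shows that a homotopy epimorphism of monoids in spaces need not be a homological epimorphism \cite{Bambozzi}. Without stability, allowing non-smashing localisations does not restore the converse either.

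\begin{example}
Let $\V$ be the $\infty$--category of pairs of spaces, with
\[
(X_0,X_1)\otimes(Y_0,Y_1)=(X_0\times Y_0,\ X_0\times Y_1\sqcup X_1\times Y_0).
\]
An algebra in $\V$ is a monoid together with a bimodule over it. Let $G$ be a non-trivial acyclic group. Since $\Sigma BG$ is contractible, $G\to1$ is a homotopy epimorphism of monoids. Hence so is $(G,\emptyset)\to(1,\emptyset)$ as a map of algebras in $\V$, and so is its pushout
\[
f\co A=(G,*)\to B=(1,BG\times BG).
\]
For $X=(\emptyset,*)$ the space $\Map_A(A\otimes X,B)\simeq BG\times BG$ is connected. The space $\Map_A(B\otimes X,B)\simeq\Map(BG,BG\times BG)$ is not. So $B$ is not $f$--local, and $f$ is not a module localisation.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bambozzi} F.~Bambozzi, \emph{Homological and homotopical epimorphisms in monoidal $\infty$--categories}, arXiv:2610.34592.

\bibitem{BM} M.~Basterra and M.~A.~Mandell, \emph{Homology and cohomology of $E_n$ ring spectra}, Algebr. Geom. Topol. 11 (2011), 939--981.

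\bibitem{BC} A.~J.~Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology 38 (1999), 467--477.

\bibitem{BZ} P.~V.~M.~Blagojevi\'c and G.~M.~Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. 200 (2014), 49--77.

\bibitem{BCL} C.~Braun, J.~Chuang and A.~Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. 328 (2018), 555--622; arXiv:1505.01146.

\bibitem{CGMV} C.~Casacuberta, J.~J.~Guti\'errez, I.~Moerdijk and R.~M.~Vogt, \emph{Localization of algebras over coloured operads}, Proc. Lond. Math. Soc. 101 (2010), 105--136.

\bibitem{CX} H.~Chen and C.~Xi, \emph{Ringel modules and homological subcategories}, arXiv:1206.0522.

\bibitem{CL} J.~Chuang and A.~Lazarev, \emph{Homological epimorphisms and homotopy epimorphisms}, arXiv:1908.11283.

\bibitem{Cohen} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$--spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

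\bibitem{Dwyer} W.~G.~Dwyer, \emph{Noncommutative localization in homotopy theory}, in: Non-commutative localization in algebra and topology, London Math. Soc. Lecture Note Ser. 330, Cambridge Univ. Press, 2006.

\bibitem{Francis} J.~Francis, \emph{The tangent complex and Hochschild cohomology of $\mathcal E_n$--rings}, Compos. Math. 149 (2013), 430--480.

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$--categories}, Doc. Math. 22 (2017), 1225--1266.

\bibitem{HS} F.~Hebestreit and P.~Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.

\bibitem{HH} M.~A.~Hill and M.~J.~Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. 620 (2014), 183--199.

\bibitem{Liang} J.~Liang, \emph{Higher algebra in $t$--structured tensor triangulated $\infty$--categories}, arXiv:2603.27786.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

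\bibitem{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{Nikolaus} T.~Nikolaus, \emph{The group completion theorem via localizations of ring spectra}, expository note, 2017.

\bibitem{RS} S.~Ragimov and T.~M.~Schlank, \emph{The $\infty$--categorical reflection theorem and applications}, arXiv:2207.09244.

\bibitem{Ramzi} M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem{Stevenson} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. 16 (2014), no.~2, 45--64.

\bibitem{White} D.~White, \emph{Monoidal Bousfield localizations and algebras over operads}, arXiv:1404.5197.

\end{thebibliography}

\end{document}
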